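\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\kk}{\mathbf k}
\newcommand{\m}{\mathfrak m}
\newcommand{\tm}{\widetilde{\mathfrak m}}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\oM}{\overline{\mathcal M}_{2,n}^{(m)}}
\newcommand{\oN}{\overline{\mathcal N}_{2,n}^{(m)}}
\newcommand{\oB}{\overline B}
\newcommand{\II}{I\!I}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
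\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Modular compactifications of $\mathcal M_{2,n}$ from a single differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Battistella's theorem that $m$-stable curves of genus two form a proper irreducible Deligne--Mumford stack. The differential vanishing at the first marking lets us list all candidate limits of a smooth curve, and a count of edges selects exactly one. We also show that for $m\le 2$ one must either invert the prime $5$ or allow non-reduced automorphism groups.
\end{abstract}

\maketitle

\section{Introduction}

We reprove the existence of Battistella's compactifications of the stack of smooth $n$-pointed curves of genus two \cite{B}. For $1\le m<n$, the stack $\oM$ parametrises \emph{$m$-stable} curves. These are Gorenstein curves whose singularities have few branches and whose subcurves of positive genus have many special points (Definition \ref{def:stable}).

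\begin{theorem*}
$\oM$ is an irreducible, separated Deligne--Mumford stack of finite type over $\ZZ[\frac16]$. It is proper over $\ZZ[\frac16]$ if $m\ge3$, and over $\ZZ[\frac1{30}]$ if $m\le2$. For every $m$, it is the Deligne--Mumford locus of a proper irreducible algebraic stack of curves $\oN$ over $\ZZ[\frac16]$.
\end{theorem*}

This is the main theorem of \cite{B}, with two qualifications. First, properness is asserted there over $\ZZ[\frac16]$ for all $m$. That assertion is false in characteristic $5$ when $m\le2$, and we give a counterexample for every $n$. Second, one clause of the definition in \cite{B}, on elliptic points with a branch of genus one, has to be read as imposing no condition. We show that the stack is otherwise not proper for $n\ge m+2$ (Remark \ref{rem:reading} and Example \ref{exa:tacnode}).

\subsection{From genus one to genus two}
In Smyth's compactifications of $\mathcal M_{1,n}$ \cite{S1}, the limit of a smooth curve is found by contracting a ball around the genus one part of the dual graph of a semistable model. The ball grows until enough edges leave it; see also \cite{RSPW,BKN}. Battistella discovered that in genus two the distance function should be replaced by a piecewise-linear function $\lambda$ which depends on the first marking $p_1$.

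His proof constructs $\lambda$ on the tropicalisation of an admissible cover and describes it on the maximally degenerate graphs. It then contracts by means of a semiample line bundle, and obtains uniqueness by comparing the exceptional loci of two limits case by case. The singularities and their vector fields are computed beforehand in coordinates, one type at a time.

\subsection{The method in the simplest case}
A smooth curve of genus two has, up to scale, one regular differential $\eta$ vanishing at $p_1$. Write $p_1+\bar p_1$ for its divisor. We take $\lambda$ to be minus the order of $\eta$ along the components of a semistable model.

Suppose that the stable limit is a smooth curve $Z$ of genus two with one rational tail carrying all the markings. Then $\lambda$ decreases away from $Z$, with slope one plus the number of zeros of $\eta$ lying ahead. Contract everything above the level of the tail. A multiple of $\eta$ generates the dualising sheaf at the new singular point, which is therefore Gorenstein, and the slopes give its pole orders. If $\bar p_1$ specialises to the tail, there is one branch with a pole of order four, and the singularity is $A_4$. Otherwise there are two branches with poles of order three, and it is $A_5$.

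\subsection{Relation to other work}
The stability condition, the list of genus two singularities, and the idea of truncating $\lambda$ are from \cite{B}. A classification by differentials is sketched in a remark of \cite[\S2]{B}, and Section \ref{sec:sing} is a shorter form of that idea. The balls and their radii are Smyth's.

The balancing formula \eqref{eq:balance} is standard; see Baker and Nicaise \cite[Theorem 3.2.3]{BN}. Our use of the residue theorem is an elementary case of the conditions in \cite{BCGGM,MUW}. Ranganathan and Wise conjectured that truncating a differential gives a Gorenstein contraction. Such contractions are built from admissible covers, over general bases, in \cite{BC,BB}. The one-parameter case is due to D.~Chen and Q.~Chen \cite{CC}. The argument of Lemma \ref{lem:gor} and the family used in Corollary \ref{cor:smooth} both appear in their paper.

What we add is a direct determination of $\lambda$, a list of all candidate limits, and a formula for the stable one. These give existence and uniqueness at once, without admissible covers, logarithmic structures or a semiampleness argument. No result of \cite{B,BB,BC,CC} is assumed.

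\subsection{Outline of the proof and plan of the paper}
Sections \ref{sec:sing} and \ref{sec:vf} derive the singularities and their vector fields from a generator of the dualising sheaf. Section \ref{sec:models} computes $\lambda$ (Proposition \ref{prop:lambda}) and lists the candidate limits (Proposition \ref{prop:list}). Section \ref{sec:moduli} shows that stability is open and that exactly one candidate is stable.

Throughout, $\kk$ is an algebraically closed field of characteristic different from $2$ and $3$, and curves are reduced. A subcurve $E$ is a union of components, and $E^c$ is the union of the remaining ones. The genus of a projective curve, connected or not, is $h^1(\OO)$.

\section{Gorenstein singularities of genus at most two and their differentials}\label{sec:sing}

Let $x$ be a curve singularity over $\kk$ with $l$ branches and complete local ring $(\OO,\m)$. Thus $\m\subseteq\tm=\bigoplus_{i=1}^l t_i\kk[\![t_i]\!]$, and the \emph{genus} of $x$ is $g(x)=\dim\tm/\m$. We write $u_{ij}$ for the coefficient of $t_i^j$ in $u\in\tm$, and $\Res$ for the sum of the residues over the branches.

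The dualising module consists of the meromorphic differentials $\alpha$ such that $\Res(u\alpha)=0$ for all $u\in\OO$. Suppose that it has a generator $\theta$, with pole orders $c_i$. Then the conductor is $\bigoplus t_i^{c_i}\kk[\![t_i]\!]$, so that $c_i\ge1$, and
\begin{equation}\label{eq:c}
 \textstyle\sum_i(c_i-2)=2g(x)-2 .
\end{equation}
See \cite[Chapter VIII]{AK} for these facts.

\begin{prop}\label{prop:class}
A Gorenstein singularity of genus at most two is a node or, in suitable coordinates, one of the following:
\[
\begin{array}{l|c|l|l}
 & g(x) & (c_i) & \text{equations of $\m$ in $\tm$}\\ \hline
\text{elliptic $l$-fold point} & 1 & (2,\dots,2) & u_{11}=\sum_{i\ge2}u_{i1}\\
\text{type } I_l & 2 & (4,2,\dots,2) & u_{11}=0,\quad u_{13}=\sum_{i\ge2}u_{i1}\\
\text{type } \II_l & 2 & (3,3,2,\dots,2) & u_{11}=u_{21},\quad u_{12}=u_{22}+\sum_{i\ge3}u_{i1}
\end{array}
\]
\end{prop}

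\begin{proof}
If $c_1=1$, then $l\ge2$ by parity. Write $dt_1/t_1-dt_2/t_2=u\theta$. The first branch shows that $u$ is a unit, so $(c_i)=(1,1)$ and $x$ is a node. We may thus assume that all $c_i\ge2$, and \eqref{eq:c} leaves the three vectors in the table.

Rescale the $t_i$ so that $\theta$ has leading coefficient $-1$ on the first branch and $1$ on the others. The substitution $t\mapsto t+at^2$ multiplies $dt/t^c$ by $1+(2-c)at+\cdots$, so we can make the next coefficient zero wherever $c_i\ge3$.

Let $u\in\m$. In type $I$ we have $0=\Res(u^3\theta)=-u_{11}^3$. In type $\II$ we have $0=\Res(u^2\theta)=u_{21}^2-u_{11}^2$. The vector space $\m$ then lies in one of the hyperplanes $u_{11}=\pm u_{21}$, and we fix the sign by $t_2\mapsto\pm t_2$. In all three cases, $\Res(u\theta)=0$ is now the last equation in the row. We have found $g(x)$ independent equations, so they define $\m$.
\end{proof}

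These are the singularities with the same names in \cite{S1,B}. The branches with $c_i\ge3$ are called \emph{special}; in type $\II$ they are called \emph{twins}. Projecting $\m$ to a subset of the branches gives the following.

\begin{cor}\label{cor:omit}
Omitting a branch of a singularity in the table lowers its genus. The genus drops to zero if the singularity is elliptic or the branch is special.\qed
\end{cor}

The \emph{incidence graph} of a projective curve $Y$ has a vertex for each component and each singular point, and an edge for each branch. Let $b_1(Y)$ be its first Betti number, and $\widetilde Y$ the normalisation of $Y$. The normalisation sequence gives
\begin{equation}\label{eq:genus}
 g(Y)=g(\widetilde Y)+\textstyle\sum_x g(x)+b_1(Y).
\end{equation}

By a \emph{pointed curve} we mean a connected projective Gorenstein curve $C$ of genus two with distinct smooth markings $p_1,\dots,p_n$. Put $\Sigma=\sum p_i$. The \emph{distinguished points} of a component are the points of its normalisation lying over markings or singular points. On a component of geometric genus $\gamma$, the degree of $\omega_C(\Sigma)$ is $2\gamma-2$, plus $1$ for each marking, plus $c_i$ for each branch at a singular point.

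Let $x\in C$ be a non-nodal singularity. A \emph{piece} at $x$ is the closure of a connected component of $C\setminus\{x\}$. Let $h(x)$ be the genus of the normalisation of $C$ at $x$, so that
\[2=g(x)+h(x)+\#\{\text{branches}\}-\#\{\text{pieces}\}.\]
We call $x$ \emph{central} if $h(x)=0$. Each piece has a single branch at $x$, unless $x$ is a central elliptic point. In that case exactly one piece, the \emph{self-branch}, has two.

A piece at a central point is \emph{special} if it is a self-branch or contains a special branch. The degree of $\omega_C$ on a piece at a central point is $-2+\sum c_i$, summed over its branches at $x$. Hence:
\begin{equation}\label{eq:special}
\text{$\omega_C$ has positive degree on the special pieces, and degree zero on the others.}
\end{equation}

\begin{definition}
A pointed curve is \emph{adapted} if $\omega_C(\Sigma)$ is ample and, at every central point, $p_1$ lies on a special piece.
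\end{definition}

\section{Vector fields and automorphisms}\label{sec:vf}

A derivation of $\OO$ defines a meromorphic vector field on each branch. We bound its orders by taking the Lie derivative of $\theta$.

\begin{lem}\label{lem:vf}
Let $x$ be as in Proposition \ref{prop:class}. Let $D$ be a $\kk$-derivation of $\OO$, of order $a_i$ on the $i$-th branch.
\begin{enumerate}[label=(\alph*)]
\item All $a_i\ge1$, unless $x$ has type $I_1$ and $\operatorname{char}\kk=5$. In that case $a_1\ge-1$.
\item If $x$ is not a node and $D$ is zero on one branch, then all $a_i\ge2$.
\item If $x$ has type $\II$ and $D$ is zero on all branches but one twin, then it has order at least $3$ on that twin.
\end{enumerate}
\end{lem}

\begin{proof}
For $f\in\OO$, integration by parts gives $\Res\big(f\,d(\theta(D))\big)=-\Res\big((Df)\theta\big)=0$. So $d(\theta(D))=u\theta$ for some $u\in\OO$. If $c_i-a_i\ne0$ in $\kk$, then $u$ has order exactly $a_i-1$ on the $i$-th branch, and so $a_i\ge1$.

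On a smooth branch, $a_i\ge0$. The only singular branches are the cusp and the special branch of type $I$. There $\m$ contains an element $f$ of order two, so $a_i\ge-1$. Thus $a_i\le0$ implies $1\le c_i-a_i\le5$, and the only possibility left is type $I$ with $a_1=-1$ in characteristic $5$. Then $Df$ is a unit, which rules out a second branch, since $a_2\ge1$. This proves (a).

In (b), $u$ is not a unit and each $c_i-1$ is invertible, so no $a_i$ equals $1$. In (c), choose $f\in\m$ of order one on the twins. If $D$ had order two, $Df$ would violate the last equation in the table.
\end{proof}

\begin{lem}\label{lem:ample}
If a pointed curve satisfies $H^0(C,\Omega_C^\vee(-\Sigma))=0$, then $\omega_C(\Sigma)$ is ample.
\end{lem}

\begin{proof}
A component on which $\omega_C(\Sigma)$ has degree $\le0$ is rational, and the conductor and the markings define a divisor of degree $\le2$ on its normalisation. Take a non-zero vector field vanishing along this divisor, and extend it by zero. It maps $\OO_C$ into the conductor, so it is a vector field on $C$.
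\end{proof}

\begin{exa}\label{exa:five}
Let $\operatorname{char}\kk=5$, and complete the curve $y^2=z^5+1=(z+1)^5$ by a smooth point $\infty$. The result $Z$ is irreducible of genus two, with one singular point, of type $I_1=A_4$. The derivation given by $Dz=z$ and $Dy=0$ preserves the equation. It vanishes at $(0,\pm1)$, where $z$ is a local parameter. It also vanishes at $\infty$, where it multiplies the local parameter $z^2/y$ by $2$.

So $Z$ has a non-zero vector field vanishing at three smooth points. This field has a pole on the normalisation, a possibility that is not considered in \cite[Lemma 3.1]{B}.
\end{exa}

\section{Differentials and Gorenstein models}\label{sec:models}

Let $R$ be a complete discrete valuation ring with uniformiser $\pi$, residue field $\kk$ and fraction field $K$. We replace $K$ by finite extensions freely. Let $X$ be a smooth, projective, geometrically connected curve over $K$. A \emph{model} of $X$ is a flat projective $R$-scheme with generic fibre $X$ and reduced special fibre. Models are normal.

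\subsection{A reminder on contractions}
Choose finitely many models and finitely many points of $X$. By semistable reduction \cite{T}, the models are dominated by a regular model $\cX$ whose special fibre is nodal with smooth components, and on which the points extend to disjoint sections. Let $G$ be its dual graph, with edges of length one and an infinite leg for each chosen point. The genus of a connected subgraph is its first Betti number plus the genera of its vertices.

Base change and blowing up subdivide the edges and legs, up to a common rescaling of lengths. We may therefore treat any finite set of rational points of $G$ as a set of vertices. Choosing further points only attaches trees to $G$.

For every non-empty set $V$ of vertices, the components outside $V$ can be contracted, giving a unique model $\cC_V$ \cite[\S6.7, Proposition 4]{BLR}. Every model dominated by $\cX$ has this form. The connected components of $G\setminus V$ are sent to distinct points of the special fibre, and all its other points are smooth. Write $U_x$ for the component sent to $x$. Then:
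\begin{itemize}
\item the branches at $x$ correspond to the \emph{ends} of $U_x$, that is, the half-edges joining it to $V$;
\item a chosen point specialises to $x$ if and only if its leg lies in $U_x$;
\item $g(x)=g(U_x)$.
\end{itemize}
For the last statement, contract $U_x$ alone and apply \eqref{eq:genus}; compare \cite[\S2.2]{S2}.

\subsection{A reminder on orders of vanishing}
Let $\theta\ne0$ be a rational differential on $X$, whose zeros and poles are among the chosen points. Viewing it as a rational section of $\omega_{\cX/R}$, put $\lambda_\theta(v)=-\ord_v\theta$ for each vertex $v$. Extend $\lambda_\theta$ linearly over the edges, and let it decrease at rate $1+\ord_p\theta$ along the leg of $p$. The \emph{slope} $\sigma(e)\in\ZZ$ in a direction $e$ will always be the rate of \emph{decrease} of $\lambda_\theta$.

At a node $yz=\pi$ joining $v=\{z=0\}$ to $w=\{y=0\}$, the form $\theta$ is a unit times $z^{-\lambda_\theta(v)}y^{-\lambda_\theta(w)}dy/y$. So $\pi^{\lambda_\theta(v)}\theta$ restricts to a differential on $v$ with divisor $\sum_e(\sigma(e)-1)\,e$, where $e$ runs over the edges and legs at $v$. Take degrees and add. For every connected subgraph $S$, open or closed, we obtain
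\begin{equation}\label{eq:balance}
 \sum_{e\text{ leaving }S}(\sigma(e)-1)=2g(S)-2 .
\end{equation}
Here the legs contained in $S$ count as directions leaving $S$.

A \emph{circuit} is a minimal connected subgraph of genus one. It is either a vertex of genus one or a cycle through vertices of genus zero.

\begin{lem}\label{lem:ball}
Let $U$ be a connected open subgraph of genus at most one, and suppose that $\sigma\ge1$ in every direction leaving $U$. Then $U$ contains a circuit $A$, and on $U$ the function $\lambda_\theta$ is a constant minus the distance to $A$ within $U$.
\end{lem}

\begin{proof}
By \eqref{eq:balance}, $U$ has genus one and all these slopes equal $1$. So $U$ is a circuit $A$ with trees attached. Applying \eqref{eq:balance} to the part of a tree beyond a given point shows that the slope away from $A$ is $1$ everywhere. If $A$ is a cycle, \eqref{eq:balance} at its vertices shows that the slope along $A$ is constant, hence zero.
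\end{proof}

\begin{lem}\label{lem:gor}
The form $\theta$ generates $\omega_{\cC_V/R}$ at $x$ if and only if $\lambda_\theta=0$ on $\partial U_x$ and no zero or pole of $\theta$ specialises to $x$. The special fibre is Gorenstein at $x$ if and only if such a form exists. In that case the outward slope at the $i$-th end of $U_x$ is $c_i-1$.
\end{lem}

\begin{proof}
The surface $\cC_V$ is normal, hence Cohen--Macaulay. So $\omega_{\cC_V/R}$ is reflexive and restricts to the dualising sheaf of the special fibre. A rational section generates it at $x$ exactly when its divisor avoids $x$. The pole orders were computed above.
\end{proof}

\begin{cor}\label{cor:smooth}
Every pointed curve is smoothable.
\end{cor}

\begin{proof}
A reduced projective curve is smoothable if its singularities are \cite[\S29]{H2}, and smooth markings extend to any deformation. Given a singularity $x$ in the table, choose a smooth curve $Y$ of genus $g(x)$, distinct points $q_1,\dots,q_l$, and a differential $\theta$ with divisor $\sum(c_i-2)q_i$. In genus two, this amounts to choosing a Weierstrass point or a conjugate pair. In the constant family over $\kk[\![\pi]\!]$, take $V=\{\lambda_\theta=-6\}$. By Lemma \ref{lem:gor}, $Y$ is contracted to a Gorenstein point with pole orders $c_i$. It is isomorphic to $x$ by Proposition \ref{prop:class}.
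\end{proof}

\subsection{The differential vanishing at a point}
From now on $X$ has genus two. The \emph{core} $G_0$ is the smallest connected subgraph of $G$ of genus two. Collapsing a circuit to a point of genus zero leaves a graph of genus one, whose circuit either avoids that point or passes through it. So there are two possibilities:
\begin{itemize}
\item There are exactly two circuits $A$ and $A'$, they are disjoint, and $G_0$ is their union with a segment, the \emph{bridge}. Let $\ell>0$ be its length.
\item The complement of each circuit in $G_0$ is an open segment, and any two distinct circuits meet and cover $G_0$. We put $\ell=0$.
\end{itemize}
In both cases:
\begin{equation}\label{eq:far}
\text{a point of $G_0$ at distance $>\ell$ from one circuit lies on every other circuit.}
\end{equation}
We write $B(A,r)$ and $\oB(A,r)$ for the sets of points at distance $<r$ and $\le r$ from a circuit $A$.

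Let $p\in X(K)$, and let $\eta$ be a regular differential with divisor $p+\bar p$. Let $b$ be the point of $G_0$ closest to the leg of $p$, and put $d_A=\dist(A,b)$. Scale $\eta$ so that $\lambda=\lambda_\eta$ has minimum $0$ on $G_0$.

\begin{prop}\label{prop:lambda}
Outside $G_0$, the slope of $\lambda$ away from $G_0$ is one plus the number of zeros of $\eta$ lying ahead. The set $\{\lambda>0\}$ is the disjoint union of the balls $B(A,d_A)$, and on each of them $\lambda=d_A-\dist(A,\cdot)$.
\end{prop}

\begin{proof}
The first statement is \eqref{eq:balance} for a tree. A connected component of $\{\lambda>0\}$ is therefore bounded. It does not contain $G_0$, so by Lemma \ref{lem:ball} it is a ball $B(A,r_A)$ on which $\lambda=r_A-\dist(A,\cdot)$. Put $r_A=0$ for the other circuits. The slope at $b$ towards $p$ is at least two, so $b$ lies in none of these balls, and $r_A\le d_A$.

Suppose that $r_A<d_A$ for some $A$. No other ball meets $A$, since otherwise \eqref{eq:far} would give $b\in A$. Hence $\lambda=0$ on the boundary of $S=\oB(A,r_A)$. As $b\notin S$, the genus of $S$ is one, and the sum \eqref{eq:balance} is zero. The directions leaving $S$ outside $G_0$ contribute at most $1$ in total, because none of them leads to $p$. At least one direction leaves $S$ along $G_0$, and each such direction has $\sigma\le0$. So there is exactly one, and it has $\sigma=0$.

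We have found a separating edge on which $\lambda=0$. Take $V=\{v:\lambda(v)\le0\}$. Then $\eta$ is a global section of $\omega_{\cC_V/R}$, and its restriction to the special fibre has non-zero residue at a separating node. This contradicts the residue theorem on either side of the node.
\end{proof}

\subsection{Adapted models}
Fix distinct markings $p_1,\dots,p_n\in X(K)$, and define $\eta,\lambda,b,d_A$ using $p=p_1$. Let $\Gamma\subseteq G$ be the union of $G_0$ with the paths and legs leading to the markings. From now on, balls are taken in $\Gamma$. A \emph{stable vertex} is a point which has positive genus or has valence at least three in $\Gamma$. For example, $b$ and the endpoints of the bridge are stable vertices. Put
\[e_A=\max(d_A,\ell).\]
We define two kinds of model, depending on rational parameters.
\begin{itemize}
\item For $\rho<0$, the model $\cC_\rho$ keeps the points with $\lambda=\rho$ on the paths from $G_0$ to $p_1,\dots,p_n,\bar p_1$, together with the stable vertices with $\lambda<\rho$.
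\item Let $r=(r_A)$ be radii such that $0\le r_A\le e_A$ and the balls $B(A,r_A)$ are disjoint. The model $\cC_r$ keeps the boundary points of these balls, together with the stable vertices outside them.
\end{itemize}

\begin{prop}\label{prop:list}
The models whose special fibre is an adapted pointed curve are exactly the $\cC_\rho$ and the $\cC_r$. Apart from nodes, the special fibre of $\cC_\rho$ has one singularity, of genus two, and that of $\cC_r$ has one elliptic point for each non-empty ball.
\end{prop}

\begin{proof}
Let $\cC_V$ have adapted special fibre $C$.

\emph{Points of genus two.} We claim that a multiple of $\eta$ generates the dualising sheaf at such a point $x$. Rescale $\eta$ to a section of $\omega_{\cC_V/R}$ with restriction $\bar\eta\ne0$, and suppose that $\bar\eta=u\theta$ at $x$ with $u\in\m$. By the table, $\bar\eta$ has at most double poles on the special branches and at most simple poles on the others. In type $\II$, it has a double pole on both twins or on neither.

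The slope of $\lambda$ towards $p_1$ is at least two. So on the branch leading to $p_1$, which is special, $\bar\eta$ either has a pole of order at least three or is zero. It must be zero, and then $\bar\eta$ has no double pole at all. But each piece, normalised at $x$, has genus zero and one point over $x$. Hence $\bar\eta=0$, a contradiction.

By Lemma \ref{lem:gor}, $\lambda$ takes a constant value $\rho$ on $\partial U_x$, and $U_x$ contains none of the legs $p_1,\dots,p_n,\bar p_1$. Since $U_x\supseteq G_0$ and $\lambda(b)=0$, we have $\rho<0$.

\emph{Elliptic points.} Apply Lemmas \ref{lem:gor} and \ref{lem:ball} to a local generator at such a point $x$. They show that $U_x$ contains a circuit $A$, and that all its ends are at the same distance $r_A$ from $A$.

\emph{The remaining vertices.} Suppose that $v\in V\setminus\Gamma$ has no point of $V$ beyond it. It is a rational component with one distinguished point, so by ampleness it is a special branch of a point $x$ of genus two. The slope there is at least two, so $v$ is the point of $\partial U_x$ on the path to $\bar p_1$. As $U_x\supseteq G_0$, there are no other points in $V\setminus\Gamma$.

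A component of $G\setminus V$ of genus zero gives an unmarked node, or a smooth point with at most one marking. It therefore contains no stable vertex. Conversely, by ampleness, a point of $V$ which borders no $U_x$ of positive genus is a stable vertex.

So $V$ has one of the two stated forms, and it remains to bound $r_A$. The pieces at an elliptic point correspond to the components of $\Gamma\setminus B(A,r_A)$. There is a self-branch if and only if $r_A>\ell$, and it then contains $p_1$ if and only if $r_A\le d_A$. The condition on $p_1$ is thus equivalent to $r_A\le e_A$.

\emph{The converse.} In $\cC_\rho$ and $\cC_r$, each component of $G\setminus V$ of genus zero gives a node or a smooth point, and the markings are smooth and distinct. By Proposition \ref{prop:lambda} and Lemma \ref{lem:gor}, a multiple of $\eta$ generates the dualising sheaf at the genus two point of $\cC_\rho$. The branches leading to $p_1$ and $\bar p_1$ have $c_i\ge3$, so they are special.

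In the same way, a multiple of $\eta$ is a generator at the point given by a ball with $r_A\le d_A$. No zero of $\eta$ specialises there, because the slopes on that ball are at most one. If instead $0<r_A\le\ell$, apply Proposition \ref{prop:lambda} to a point $p$ whose leg is attached to the other circuit.

Finally, $\omega_C(\Sigma)$ has positive degree on each stable vertex. Every other component has a branch with $c_i\ge3$, or a branch with $c_i=2$ and a further distinguished point. So $\omega_C(\Sigma)$ is ample.
\end{proof}

\section{The moduli stacks}\label{sec:moduli}

\begin{definition}
Let $E$ be a connected subcurve of a pointed curve $C$. Its \emph{level} is
\[\lev(E)=|E\cap E^c|+|E\cap\Sigma|.\]
A \emph{rational tail} of $E$ is a connected component of $E^c$ which has genus zero and meets $E$ in a single point, a node of $C$. We call $E$ \emph{exempt} if $E^c$ has genus zero and $p_1$ lies on $E$ or on a rational tail of $E$.
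\end{definition}

A connected subcurve containing an exempt one is exempt.

\begin{lem}\label{lem:level}
Let $C$ be a pointed curve with $\omega_C(\Sigma)$ ample.
\begin{enumerate}[label=(\alph*)]
\item There is a smallest connected subcurve of genus two, the \emph{core} of $C$. The complement of any connected subcurve of genus two consists of rational tails.
\item If $E\subseteq E'$ are connected subcurves of the same positive genus, then $\lev(E)\le\lev(E')$.
\end{enumerate}
\end{lem}

\begin{proof}
We use \eqref{eq:genus} and Corollary \ref{cor:omit}. A subcurve has genus two exactly when it contains every component that is irrational, passes through a non-nodal singularity, or lies on a cycle of the incidence graph. The other components are smooth rational curves attached at separating nodes. This gives (a).

For (b), we may assume that $E'=E\cup P$ with $P$ irreducible. Any special branches already lie in $E$. Since the genus does not change, $P$ is a smooth rational curve meeting $E$ in one point, where $c_i\le2$. The level may lose this point. By ampleness, it gains another distinguished point of $P$.
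\end{proof}

\begin{definition}[{\cite[\S5]{B}}]\label{def:stable}
Let $1\le m<n$. A pointed curve is \emph{$m$-stable} if:
\begin{enumerate}
\item each singularity is a node, an elliptic $l$-fold point with $l\le m+1$, a point of type $I_l$ or $\II_l$ with $l\le m$, or a point of type $\II_{m+1}$ one of whose twins carries no marking or node;
\item every connected subcurve of genus two has level greater than $m$;
\item every connected subcurve of genus one has level greater than $m+1$ or is exempt;
\item $H^0(C,\Omega_C^\vee(-\Sigma))=0$;
\item at every central point, $p_1$ lies on a special piece.
\end{enumerate}
We call it \emph{weakly $m$-stable} if it satisfies (1), (2), (3) and (5), and $\omega_C(\Sigma)$ is ample. The corresponding stacks are $\oM$ and $\oN$.
\end{definition}

\begin{rem}\label{rem:reading}
In \cite{B}, conditions (3) and (5) say that $p_1$ \emph{cleaves} to a subcurve, meaning that a unique rational chain joins them. We take the chain to be attached at nodes, and we take a ``union of rational curves'' to have genus zero. As in \cite[\S4.3]{B}, a self-branch may be reducible.

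Condition (5) is also imposed there at an elliptic point with a branch of genus one. If the chain may reach that branch at the elliptic point itself, this clause always holds, and we have omitted it accordingly. Example \ref{exa:tacnode} shows that the stricter reading destroys properness.
\end{rem}

\begin{rem}\label{rem:pieces}
At a central point of an adapted curve, every piece carries a marking, except possibly one piece consisting of a single twin. This follows from ampleness and (5). So for adapted curves, (1) says that there are at most $m+1$ pieces at each non-nodal singularity, and at most $m$ marked pieces at each central point.
\end{rem}

\begin{thm}\label{thm:main}
Let $1\le m<n$. Then $\oN$ is a proper irreducible algebraic stack over $\ZZ[\frac16]$, containing $\mathcal M_{2,n}$ as a dense open substack. Its Deligne--Mumford locus is $\oM$. The two stacks coincide over $\ZZ[\frac16]$ if $m\ge3$, and over $\ZZ[\frac1{30}]$ if $m\le2$. For $m\le2$, the fibre of $\oM$ over $\mathbb F_5$ is not proper.
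\end{thm}

\begin{proof}
\emph{Algebraicity.} Pointed curves with $\omega_C(\Sigma)$ ample form an open substack $\mathcal G$ of the algebraic stack of all $n$-pointed curves \cite[Appendix B]{S2}. A line bundle on a reduced curve is very ample if it has degree at least $2p_a(E)+1$ on every subcurve $E$ \cite[Theorem 1.1]{CFHR}. Hence $\omega_C(\Sigma)^{\otimes5}$ is very ample, and $\mathcal G$ is of finite type, with separated diagonal of finite type. By Lemma \ref{lem:open} below, $\oN$ is open in $\mathcal G$.

\emph{Irreducibility.} The irreducible stack $\mathcal M_{2,n}$ is dense by Corollary \ref{cor:smooth}.

\emph{Properness.} It suffices to check the valuative criteria, up to finite extension, for complete discrete valuation rings with algebraically closed residue field whose generic point maps to a given dense open substack \cite[More on Morphisms of Stacks, ``Refined valuative criteria'']{St}. For $\mathcal M_{2,n}$, this is Proposition \ref{prop:val}.

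\emph{Automorphisms.} The space in (4) is the Lie algebra of the automorphism group. So by Lemma \ref{lem:ample}, $\oM$ is the open substack of $\oN$ where this group is unramified. Lemma \ref{lem:dm} gives the stated equalities.

\emph{Characteristic five.} Let $m\le2$, and choose $m+1$ of the three zeros of the vector field in Example \ref{exa:five}. Mark $m$ of them. Mark the last one too if $n=m+1$; otherwise attach there a copy of $\PP^1$ carrying the other $n-m$ markings. The resulting curve is weakly $m$-stable and violates (4). So over $\mathbb F_5$ the dense open substack $\oM$ of $\oN$ is not closed, and hence not proper.
\end{proof}

\begin{lem}[deformation openness]\label{lem:open}
Weak $m$-stability is an open condition on $\mathcal G$.
\end{lem}

\begin{proof}
After a dominant base change of finite type, a family over an integral base has a simultaneous normalisation, and its marked incidence graph, geometric genera and numbers $c_i$ are constant. These data decide weak $m$-stability, which is therefore a constructible condition.

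It remains to treat a family $\cC$ over $R$ with weakly $m$-stable special fibre $C_0$. We may assume that the normalisation, components and distinguished points of the geometric generic fibre are defined over $K$.

For a subcurve $E$ of the generic fibre, let $E_0\subseteq C_0$ be its reduced limit. Then $(E^c)_0=E_0^c$, the degrees of $\omega$ on $E$ and $E_0$ agree, and $g(E)\le g(E_0)$ by semicontinuity. If $E$ is connected, so is $E_0$. The surface $\cC$ is Cohen--Macaulay, so it is not locally disconnected by removing a closed point \cite{H1}. Therefore
\begin{equation}\label{eq:limit}
\text{every point of $E_0\cap E_0^c$ is the limit of a point of $E\cap E^c$.}
\end{equation}
In particular $\lev(E)\ge\lev(E_0)$, which proves (2).

\emph{Condition (3).} At most one singular point specialises to a given node, and it is itself a node. So a connected component of $E^c$ whose limit lies in a rational tail of $E_0$ is a rational tail of $E$.

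Let $E$ be connected, of genus one and of level at most $m+1$. If $E_0$ had genus two, then by Lemma \ref{lem:level} the curve $E^c$ would consist of rational tails, and the generic fibre would have genus one. So $E_0$ has genus one, and it is exempt by (3). Then $g(E^c)\le g(E_0^c)=0$, and $p_1$ lies on $E$ or on a rational tail of $E$. Thus $E$ is exempt.

\emph{Conditions (1) and (5).} Let $x$ be a non-nodal singularity of the generic fibre. Its limit $x_0$ is also a non-nodal singularity. By \eqref{eq:limit}, the limit of a piece at $x$ is a union of pieces at $x_0$. We claim that if $x$ is central, so is $x_0$. Granting this, (5) follows from \eqref{eq:special}, and then (1) follows from Remark \ref{rem:pieces}.

To prove the claim, normalise $\cC\setminus\{x_0\}$ at its closed point $x$, and let $\mathcal A$ be the direct image on $\cC$ of the resulting structure sheaf. It is a subalgebra of the normalisation of $\OO_\cC$, so it is coherent and $R$-flat. By construction, $\mathcal A/\pi\mathcal A$ embeds in the direct image of $\OO_{C_0\setminus\{x_0\}}$. So the special fibre of $\Spec\mathcal A$ is reduced, and it is a partial normalisation of $C_0$ at $x_0$. Its genus is therefore at least $h(x_0)$. The generic fibre has genus $h(x)$. In a proper flat family of reduced curves both $h^0(\OO)$ and $\chi(\OO)$ are constant, so $h(x)\ge h(x_0)$.
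\end{proof}

\begin{prop}[valuative criterion]\label{prop:val}
A smooth $n$-pointed curve of genus two over $K$ has, after a finite extension, exactly one model with weakly $m$-stable special fibre.
\end{prop}

\begin{proof}
Any two models are dominated by a common $\cX$. So it suffices to show that exactly one model in Proposition \ref{prop:list} satisfies (1), (2) and (3).

For a compact connected subgraph $S\subseteq\Gamma$, let $N(S)$ be the number of directions of $\Gamma$ leaving $S$. Since $\Gamma$ has no leaves of genus zero, $N$ does not decrease when $S$ grows without changing genus. For $\rho\le0$ and radii $r$, put
\[
M(\rho)=N\big(\Gamma\cap\{\lambda\ge\rho\}\big),\qquad
N_A(t)=N\big(\oB(A,t)\big),\qquad
S_r=G_0\cup\bigcup_A\oB(A,r_A).
\]
Proposition \ref{prop:lambda} gives $M(0)=N(S_d)$, where $d=(d_A)$. The function $N_A$ is non-decreasing on $[0,e_A)$. Let $s_A$ be the least $t$ in this interval with $N_A(t)\ge m+2$, and let $s_A=e_A$ if there is none. Below, $\varepsilon>0$ is small.

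\smallskip
\emph{Step 1: exactly one $\cC_\rho$ is weakly $m$-stable if $M(0)\le m$, and none is otherwise.}

A connected subcurve of genus one contains the special branches, by Corollary \ref{cor:omit}, so it is exempt. The genus two point has $M(\rho+\varepsilon)$ marked pieces, and the core has level $M(\rho)$. By Remark \ref{rem:pieces} and Lemma \ref{lem:level}, the condition is therefore
\[M(\rho+\varepsilon)\le m<M(\rho).\]
As $\rho$ decreases, $M(\rho)$ increases from $M(0)$ to $n>m$. The assertion follows.

\smallskip
Given radii $r$, call a circuit $A$ \emph{blocked} if $r_A\ge d_A$ and, in case $\ell>0$, also $r_A+r_{A'}\ge\ell$. Note that $A$ is blocked if $r_A=e_A$. By \eqref{eq:far}, it is also blocked if it meets the ball around another circuit.

\smallskip
\emph{Step 2: $\cC_r$ is weakly $m$-stable if and only if $N(S_r)>m$ and}
\begin{equation}\label{eq:star}
r_A\le s_A\ \text{ for every $A$, with equality unless $A$ is blocked.}
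\end{equation}

The core has level $N(S_r)$, which accounts for (2). The elliptic point given by $A$ has $N_A(r_A-\varepsilon)$ branches, so (1) says that $r_A\le s_A$ for all $A$.

For (3), let $A$ be a circuit meeting no other ball. Let $E_A$ be the connected subcurve formed by the components in $\oB(A,r_A)$. At most one connected component $T$ of $\Gamma\setminus\oB(A,r_A)$ meets $G_0$. Each of the others gives a marking on $E_A$ or a rational tail of $E_A$. Let $F$ be the union of the components of the curve that lie in $T$.

If $F$ is empty, then $E_A$ has genus two. If moreover $A$ is not blocked, then $T$ exists, and so $\lev(E_A)<N_A(r_A)$.

If $F$ is not empty, there are three possibilities:
\begin{itemize}
\item $r_A+r_{A'}<\ell$. Then $F$ has genus one and meets $E_A$ in a node.
\item $r_A+r_{A'}=\ell$ and $r_{A'}>0$. Then $F$ meets $E_A$ in the elliptic point given by $A'$, and has genus zero by Corollary \ref{cor:omit}.
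\item $r_A\ge\ell$. Then $F$ has genus zero and meets $E_A$ in two nodes.
\end{itemize}
In each case $E_A$ has genus one and level $N_A(r_A)$, and $F$ is not a rational tail. Moreover $p_1\in F$ if and only if $r_A<d_A$. So $E_A$ is exempt if and only if $A$ is blocked.

Thus (2) and (3) force $N_A(r_A)\ge m+2$ whenever $A$ is not blocked. Together with (1), this gives \eqref{eq:star}.

Conversely, \eqref{eq:star} gives (3) for every $E_A$ of genus one. By \eqref{eq:genus} and Corollary \ref{cor:omit}, any connected subcurve $E$ of genus one contains all the branches of an elliptic point, a component of geometric genus one, or a cycle of the incidence graph. If it contains a cycle through an elliptic point, then that cycle lies in a self-branch, and $E$ is exempt by (5). Otherwise $E$ contains some $E_A$ as above, and it satisfies (3) by Lemma \ref{lem:level}.

\smallskip
\emph{Step 3: exactly one system of radii with disjoint balls satisfies \eqref{eq:star}. It is}
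\begin{equation}\label{eq:radii}
r_A=s_A\quad\text{if }\ell=0,\qquad\qquad r_A=\min\big\{s_A,\ \max(d_A,\ \ell-s_{A'})\big\}\quad\text{if }\ell>0.
\end{equation}

Condition \eqref{eq:star} forces $r_A=s_A$ whenever $s_A\le d_A$. This settles the case $\ell=0$, in which at most one ball is non-empty by \eqref{eq:far}. For $\ell>0$, disjointness means that $r_A+r_{A'}\le\ell$ or that one radius is zero.

Suppose that $b$ is not on the bridge, say $d_A>\ell$ and $d_{A'}=0$. Then $r_A=s_A$. We must have $r_{A'}\le\min\{s_{A'},\max(0,\ell-s_A)\}$, and \eqref{eq:star} holds exactly when this is an equality.

Suppose that $b$ is on the bridge. Then $d_A+d_{A'}=\ell$ and $e_A=e_{A'}=\ell$, so disjointness means $r_A+r_{A'}\le\ell$. If $s_A+s_{A'}\le\ell$, then \eqref{eq:star} says that $r=s$. Otherwise one circuit is blocked, so $r_{A'}=\ell-r_A$ and $r_A\in[\ell-s_{A'},s_A]$. Now \eqref{eq:star} says that $r_A\ge d_A$ unless $r_A$ is the right endpoint, and that $r_A\le d_A$ unless it is the left endpoint. That is, $r_A$ is the point of the interval closest to $d_A$.

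\smallskip
\emph{Step 4: for the radii \eqref{eq:radii}, $N(S_r)>m$ if and only if $M(0)>m$.}

If $s_A\ge d_A$ for all $A$, then $r=d$; for $\ell>0$ this uses $d_A+d_{A'}\ge\ell$. The two numbers are then equal.

Otherwise $r_A=s_A<d_A$ for some $A$, and $N_A(s_A)\ge m+2$. Adding $G_0$ to $\oB(A,s_A)$ removes at most two outgoing directions, and creates the direction from $b$ towards $p_1$. Hence
\[N\big(G_0\cup\oB(A,s_A)\big)\ge m+1.\]
This subgraph lies in both $S_r$ and $S_d$, so both numbers exceed $m$.

\smallskip
So there is exactly one weakly $m$-stable model. It is the $\cC_\rho$ of Step 1 if $M(0)\le m$, and the $\cC_r$ of Step 3 if $M(0)>m$.
\end{proof}

\begin{lem}[absence of vector fields]\label{lem:dm}
A weakly $m$-stable curve satisfies (4) if $m\ge3$ or $\operatorname{char}\kk\ne5$.
\end{lem}

\begin{proof}
Let $D\in H^0(C,\Omega_C^\vee(-\Sigma))$. Suppose first that $\operatorname{char}\kk=5$ and that $C$ has a point of type $I_1$. On the normalisation of the core, which is $\PP^1$, the field $D$ has at most one simple pole and at least $m+1\ge4$ zeros. On every other component it has at least three zeros. So $D=0$.

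In all other cases, $D$ vanishes at every distinguished point by Lemma \ref{lem:vf}(a). By Corollary \ref{cor:smooth}, $C$ is the special fibre of one of the models just found. Then $D$ is zero on each component given by a stable vertex, and every other component passes through a non-nodal singularity $x$.

If $D$ is zero on one component through $x$, it is zero on all of them. Indeed, by Lemma \ref{lem:vf}(b) it has three zeros on each component with a further distinguished point. This leaves at most one twin, to which Lemma \ref{lem:vf}(c) applies. It remains to find one such component for each $x$.

In $\cC_\rho$ the function $M$ jumps at $\rho$, so a stable vertex lies on $\partial U_x$. In $\cC_r$, the boundary of a non-empty ball $B(A,r_A)$ contains a stable vertex if $r_A\in\{d_A,\ell\}$ or if $N_A$ jumps at $r_A$. In particular it does so if $r_A=s_A$. By \eqref{eq:radii}, the only other case is $d_A<r_A=\ell-s_{A'}<\ell$. Then $0<s_{A'}<d_{A'}$, so $r_{A'}=s_{A'}$. The two elliptic points share a component, and $D$ is zero on it by the previous case applied to $A'$.
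\end{proof}

\begin{exa}\label{exa:tacnode}
Let $\Gamma$ consist of two vertices $A$ and $A'$ of genus one joined by an edge, with $p_1$ on $A$ and the other markings on $A'$. Then $d_A=0$, $d_{A'}=s_A=\ell$ and $M(0)=n$.

If $n=m+1$, then $s_{A'}=\ell$ and $(r_A,r_{A'})=(0,\ell)$. The limit has an elliptic $n$-fold point, with $p_1$ on its branch of genus one.

If $n\ge m+2$, then $s_{A'}=0$ and $(r_A,r_{A'})=(\ell,0)$. The limit is a smooth curve of genus one carrying $p_2,\dots,p_n$, joined by a tacnode to a copy of $\PP^1$ carrying $p_1$. The stricter reading in Remark \ref{rem:reading} excludes this curve. By Proposition \ref{prop:val}, the family would then have no stable limit.
\end{exa}

\begin{thebibliography}{BCGGM18}

\bibitem[AK70]{AK} A.~Altman and S.~Kleiman, \emph{Introduction to Grothendieck duality theory}, Lecture Notes in Math. 146, Springer, 1970.

\bibitem[BCGGM18]{BCGGM} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky and M.~M\"oller, \emph{Compactification of strata of Abelian differentials}, Duke Math. J. 167 (2018).

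\bibitem[BN16]{BN} M.~Baker and J.~Nicaise, \emph{Weight functions on Berkovich curves}, Algebra Number Theory 10 (2016); arXiv:1506.01263.

\bibitem[Bat22]{B} L.~Battistella, \emph{Modular compactifications of $\mathcal M_{2,n}$ with Gorenstein curves}, Algebra Number Theory 16 (2022), 1547--1587; arXiv:1906.06367.

\bibitem[BB23]{BB} L.~Battistella and S.~Bozlee, \emph{Hyperelliptic Gorenstein curves and logarithmic differentials}, arXiv:2307.03947.

\bibitem[BC23]{BC} L.~Battistella and F.~Carocci, \emph{A smooth compactification of the space of genus two curves in projective space: via logarithmic geometry and Gorenstein curves}, Geom. Topol. 27 (2023), 1203--1272.

\bibitem[BLR90]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[BKN23]{BKN} S.~Bozlee, B.~Kuo and A.~Neff, \emph{A classification of modular compactifications of the space of pointed elliptic curves by Gorenstein curves}, Algebra Number Theory 17 (2023); arXiv:2105.10582.

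\bibitem[CFHR99]{CFHR} F.~Catanese, M.~Franciosi, K.~Hulek and M.~Reid, \emph{Embeddings of curves and surfaces}, Nagoya Math. J. 154 (1999).

\bibitem[CC24]{CC} D.~Chen and Q.~Chen, \emph{Gorenstein contractions of multiscale differentials}, arXiv:2405.20466.

\bibitem[Har62]{H1} R.~Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. 84 (1962).

\bibitem[Har10]{H2} R.~Hartshorne, \emph{Deformation theory}, Grad. Texts in Math. 257, Springer, 2010.

\bibitem[MUW17]{MUW} M.~M\"oller, M.~Ulirsch and A.~Werner, \emph{Realizability of tropical canonical divisors}, arXiv:1710.06401.

\bibitem[RSPW19]{RSPW} D.~Ranganathan, K.~Santos-Parker and J.~Wise, \emph{Moduli of stable maps in genus one and logarithmic geometry, I}, Geom. Topol. 23 (2019).

\bibitem[Smy11]{S1} D.~I.~Smyth, \emph{Modular compactifications of the space of pointed elliptic curves I}, Compos. Math. 147 (2011); arXiv:0808.0177.

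\bibitem[Smy13]{S2} D.~I.~Smyth, \emph{Towards a classification of modular compactifications of $\mathcal M_{g,n}$}, with an appendix by J.~Hall, Invent. Math. 192 (2013), 459--503.

\bibitem[Sta]{St} The Stacks Project Authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Tem10]{T} M.~Temkin, \emph{Stable modification of relative curves}, J. Algebraic Geom. 19 (2010).

\end{thebibliography}

\end{document}
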